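\documentclass[12pt]{amsart}

\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oC}{\overline{C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\ocC}{\overline{\mathcal C}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bA}{\mathbf A}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of birational invariance]{A short proof of birational invariance in logarithmic Gromov--Witten theory}
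\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich and Wise proved that the virtual class of the space of stable logarithmic maps is invariant under logarithmic modifications of the target. We give a short proof that uses neither Artin fans nor Costello's pushforward formula.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

This paper gives a new proof of a theorem of Abramovich and Wise. Let $X$ be a proper, logarithmically smooth scheme. Stable logarithmic maps to $X$ are represented by a Deligne--Mumford stack $\ocM(X)$, which carries a logarithmic structure and a virtual class \cite{GS,Chen,AC,Wise}. Call a morphism $h\colon Y\to X$ of logarithmically smooth schemes a \emph{logarithmic modification} if it is proper, birational and logarithmically \'etale. Composing with $h$ and stabilizing defines a morphism $\pi\colon\ocM(Y)\to\ocM(X)$.

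\begin{theorem}[{\cite[Theorem 1.1.1]{AW}}]\label{thm:main}
For every logarithmic modification $h\colon Y\to X$ of proper, logarithmically smooth schemes, the morphism $\pi$ is proper and
\[
\pi_*[\ocM(Y)]^\vir=[\ocM(X)]^\vir .
\]
\end{theorem}

Neither scheme need be projective or nonsingular, and the logarithmic structures may have monodromy. The idea of the proof is that, locally on $\ocM(X)$, the two moduli spaces become \emph{isomorphic} after one toric base change. This base change multiplies both normal cones by its degree, and the degree cancels.

\subsection{Earlier work}

The proof in \cite{AW} constructs Artin fans for $X$ and $Y$ and shows that $h$ is pulled back from a subdivision. It then introduces three algebraic stacks of prestable maps to Artin fans, compares them, and applies Costello's pushforward formula \cite{Costello}. Herr and Wise \cite{HW} later found that this formula needs a further properness hypothesis, and proved a corrected version. The extensions to negative contact orders by Johnston \cite{Johnston} and by Herr, Holmes and Spelier \cite{HHS} also pass through Artin fans, together with moduli of tropical maps.

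None of this apparatus appears below. We do not even need to know that $h$ comes from a subdivision, because Zariski's main theorem suffices. Apart from the constructions required to state the theorem, we use only basic facts about logarithmic schemes, pointed curves, toric varieties and cycles. Several of the ingredients have precedents:
\begin{enumerate}
\item Lifting a map $\oC\to X$ by forming $\oC\times_XY$ appears for smooth curves in \cite[Section 5.2]{AW}. Johnston's tropical lifts \cite{Johnston} are its combinatorial counterpart for nodal curves.
\item The toric base change is that of weak semistable reduction, due to Abramovich and Karu \cite{AK}; see also \cite{Molcho,FKato-int}. Ranganathan \cite{Ranganathan} and Johnston apply it to families of tropical maps.
\item Herr \cite{Herr} studied logarithmic normal cones through local embeddings in logarithmically smooth schemes, and proved that virtual classes are invariant under logarithmic blowups of the moduli space; see also \cite{Barrott}. Proposition~\ref{prop:degree} is a variant of this, proved by Fulton's argument for Segre classes.
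\item Adding markings to describe a stabilization goes back to \cite{BM}, and smoothing a contraction is a device of \cite[Appendix B]{AMW}. The comparison of torsors in Section~\ref{sec:compare} is the one made in \cite[Section 6]{AW}.
\end{enumerate}
Our contribution is the direct proof of Proposition~\ref{prop:mono} over an arbitrary base, and the resulting reduction of the theorem to a local cancellation of degrees.

\subsection{Outline of proof}

We first identify $\ocM(Y)$ with a subfunctor of $\ocM(X)$.

\begin{proposition}[see Section~\ref{sec:mono}]\label{prop:mono}
For every logarithmic scheme $S$, the functor $\pi\colon\ocM(Y)(S)\to\ocM(X)(S)$ is fully faithful. A map $\oC\to X$ lies in its essential image if and only if $\oC\times_XY\to S$ is integral with reduced fibers.
\end{proposition}

This condition can always be achieved by base change. Let $A$ be an affine toric variety. A \emph{toric alteration of degree $d$} is a proper toric morphism $Z\to A$ given by an inclusion of lattices of index $d$. It is logarithmically \'etale. Given $S\to A$, we write $S_Z=S\times_AZ$.

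\begin{proposition}[see Section~\ref{sec:toric}]\label{prop:toric}
Let $D\to S$ be a logarithmically smooth morphism of quasicompact logarithmic schemes, and let $S\to A$ be strict. There is a toric alteration $Z\to A$ such that $D_Z\to S_Z$ is integral with reduced fibers.
\end{proposition}

The virtual class of $\ocM(X)$ is the intersection of a cone with the zero section of a vector bundle stack $\fE_X$. In the same way, every logarithmically \'etale morphism $S\to\ocM(X)$ determines a cone $\fC^X_S\subset\fE_X|_S$.

\begin{proposition}[see Section~\ref{sec:degree}]\label{prop:degree}
Let $S\to\ocM(X)$ be a logarithmically \'etale morphism of Deligne--Mumford stacks, $S\to A$ any logarithmic morphism, and $Z\to A$ a toric alteration of degree $d$. Then $p\colon S_Z\to S$ is proper and surjective, and $p_*[\fC^X_{S_Z}]=d\,[\fC^X_S]$ as cycles on $\fE_X|_S$.
\end{proposition}

\begin{proposition}[see Section~\ref{sec:compare}]\label{prop:compare}
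We have $\fE_Y=\pi^*\fE_X$. If a morphism $S\to\ocM(Y)$ and its composite with $\pi$ are both logarithmically \'etale, then $\fC^Y_S=\fC^X_S$.
\end{proposition}

Section~\ref{sec:conclusion} deduces the theorem by applying Proposition~\ref{prop:degree} twice, once for $X$ and once for $Y$.

\subsection{Conventions}

Schemes and stacks are locally of finite type over an algebraically closed field $k$ of characteristic zero. Monoids, logarithmic structures and fiber products are fine and saturated. The underlying scheme of $S$ is $\underline S$. The word ``locally'' refers to the strict \'etale topology, and ``fiber'' to a geometric fiber of the underlying morphism. Differentials and tangent bundles are logarithmic. Cycles have rational coefficients, and identities of classes are understood on each open substack of finite type.

\section{Logarithmic modifications}

\subsection{Standard facts}

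Write $\bA_P=\Spec k[P]$. The \emph{interior} $W^\circ$ of a logarithmic scheme $W$ is the open set where $M_W$ is trivial. Morphisms carry interiors to interiors. We use the following facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:product} A fiber product is finite over the fiber product of the underlying schemes, and agrees with it if one of the two morphisms is strict \cite[Section III.2.1]{Ogus}.
\item\label{L:chart} An injection $P\to Q$ gives a logarithmically smooth morphism $\bA_Q\to\bA_P$, which is logarithmically \'etale if $Q^\gp/P^\gp$ is finite. Conversely, let $S\to\bA_P$ be strict, with $P^\gp$ free. Then a logarithmically smooth (resp.\ \'etale) $S$-scheme is locally strict and \'etale over $S\times_{\bA_P}\bA_Q$ for such a $Q$ \cite[(3.4), (3.5)]{Kato}.
\item\label{L:diff} A morphism of logarithmically smooth $S$-schemes is logarithmically \'etale if and only if its differential is an isomorphism \cite[(3.12)]{Kato}.
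\item\label{L:interior} If $W$ is logarithmically smooth, then $W$ is normal, $W^\circ$ is dense, and $M_W$ is the sheaf of functions invertible on $W^\circ$ \cite[(4.1), (11.6)]{Kato-toric}. So a morphism between logarithmically smooth schemes is just a morphism of schemes carrying interior to interior.
\end{enumerate}
If $W'\to W$ is logarithmically \'etale, then \ref{L:chart} with $P=0$ shows that $W'^\circ$ is the whole preimage of $W^\circ$ and is \'etale over it.

\begin{lemma}\label{lem:embed}
Locally on $S$, a morphism from a logarithmic scheme $S$ to a logarithmic algebraic stack $B$ factors as a strict closed immersion $S\subset U$ followed by a logarithmically smooth morphism $U\to B$, with $U$ a scheme.
\end{lemma}

\begin{proof}
Passing to a strict smooth atlas of $B$ and localizing, we may assume that $S$ and $B$ are affine and that the morphism has a chart $\theta\colon P\to Q$. The injection $(\theta,\mathrm{id})\colon P\to Q\oplus P^\gp$ is also a chart, if we send $P^\gp$ to $1\in M_S$. Thus $S$ is strict over $B\times_{\bA_P}\bA_{Q\oplus P^\gp}$, which is logarithmically smooth over $B$. Take for $U$ its product with an affine space containing $\underline S$.
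\end{proof}

\subsection{Base change of a modification}

The next lemma will be applied both to $h$ and to a contraction of curves.

\begin{lemma}\label{lem:zmt}
Let $W'\to W$ be a logarithmic modification of logarithmically smooth schemes.
\begin{enumerate}[label=(\roman*)]
\item For any $S\to W$, the morphism $S\times_WW'\to S$ is proper with nonempty connected fibers. It is an isomorphism of logarithmic schemes over the open set where its fibers are finite.
\item The diagonal $W'\to W'\times_WW'$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The assertion is local on $S$ and passes to strict closed subschemes by \ref{L:product}. By Lemma~\ref{lem:embed} we may therefore assume that $S$ is logarithmically smooth. Then so is $S\times_WW'$. The map $W'^\circ\to W^\circ$ is proper, \'etale and birational, hence an isomorphism. So $S\times_WW'\to S$ is a proper morphism of normal schemes that identifies their dense interiors. Zariski's main theorem gives the assertion for the underlying schemes, and \ref{L:interior} gives it for the logarithmic structures.

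(ii) Take $S=W'$. The diagonal is a section of the proper morphism $W'\times_WW'\to W'$. Its image is closed and contains the dense interior, so it is surjective. The fibers of the projection are thus single points, and (i) applies.
\end{proof}

\section{The arrow \texorpdfstring{$\ocM(Y)\to\ocM(X)$}{M(Y) to M(X)}}

\subsection{Logarithmic curves}

A \emph{logarithmic curve} is a proper, integral, logarithmically smooth morphism $C\to S$ whose fibers are reduced connected curves. By F.~Kato's structure theorem \cite{FKato}, it is a flat family of nodal curves with a divisor of markings, \'etale over $\underline S$. We always number the markings. The characteristic monoid $\oM_C$ equals $\oM_S$ except at the special points. At a marking one adjoins a free generator $x$, and at a node two generators with a relation $x+y=\delta\in\oM_S$. These generators correspond to local coordinates on the branches. We write $\fM$ for the logarithmically smooth algebraic stack of logarithmic curves \cite[Appendix A]{GS}.

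The sheaf $\omega_C=\Omega_{C/S}$ is the dualizing sheaf twisted by the markings. If a connected subcurve $F$ of a fiber carries $m$ markings and meets the rest of the fiber in $a$ nodes, then
\begin{equation}\label{eq:degree}
\deg\omega_C|_F=2g(F)-2+a+m .
\end{equation}
A map from $C$ is \emph{stable} if $\omega_C$ has positive degree on each component of a fiber that the map contracts.

\begin{lemma}\label{lem:rigid}
A morphism $e\colon C'\to C$ of logarithmic curves over $S$ that is an isomorphism on the underlying marked fibers is an isomorphism.
\end{lemma}

\begin{proof}
By flatness $e$ is an isomorphism of schemes, so it suffices to compare characteristic monoids at a special point of a fiber. Each element of $\oM_{C'}$ there has the form $s+jx'$ or $s+jy'$ with $s\in\oM_S$. Among these, only $x'$ gives a local coordinate on the branch of $x'$. Hence $e^*x=x'$. At a node we likewise have $e^*y=y'$, and so $\delta=\delta'$.
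\end{proof}

We recall the definition of $\pi$ from \cite[Theorem B.6]{AMW}. Given a stable map $f\colon C\to Y$ over $S$, let $\tau\colon C\to\oC$ be the stabilization of the map underlying $hf$. Its formation commutes with base change, and $R\tau_*\cO_C=\cO_{\oC}$. The logarithmic structure $\tau_*M_C$ makes $\oC$ a logarithmic curve, and $hf$ descends to a stable map $\bar f\colon\oC\to X$. This is $\pi(f)$.

\begin{remark}
The stabilization exists because $f$ is constant on any fiber on which $hf$ is constant. To see this, pull back to the standard logarithmic point, with parameter $t$. Then $f^*\Omega_Y=(hf)^*\Omega_X$ is generated by forms whose images in $\omega_C$ are $d\log\mu$, with $\mu\in\Gamma(C,M_C)$. Generically on each component, $\mu$ is $t^j$ times a rational function. Where $j$ is least, this function has no poles. It is therefore constant, and the neighboring components have the same $j$. So $\mu$ is a constant multiple of $t^j$ on all of $C$, and $df=0$.
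\end{remark}

\subsection{Stabilization comes from a modification}

\begin{lemma}\label{lem:smoothing}
Let $f\colon C\to Y$ and $\tau\colon C\to\oC$ be as above.
\begin{enumerate}[label=(\roman*)]
\item The differential $d\tau\colon\tau^*\omega_{\oC}\to\omega_C$ is an isomorphism.
\item Locally on $S$, the morphism $\tau$ is pulled back from a logarithmic modification $\cC\to\ocC$ of logarithmic curves over a logarithmic scheme $B$, such that both classifying maps $B\to\fM$ are logarithmically smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may work over a point of $S$. A positive-dimensional fiber $F$ of $\tau$ is a tree of rational curves with $a+m\le2$, so $\deg\omega_C|_F\le0$. The bundle $f^*\Omega_Y=(hf)^*\Omega_X$ is trivial on $F$. If $\omega_C$ had negative degree on a component of $F$, then $df\colon f^*\Omega_Y\to\omega_C$ would vanish there. In characteristic zero $f$ would then contract that component, contrary to stability. Hence $\omega_C$ has degree zero on every component of $F$, and $a+m=2$.

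It follows that $\tau(F)$ is a node or a marking. So the normalization of an uncontracted component has the same special points in $C$ as in $\oC$, and $d\tau$ vanishes nowhere on it. On a component of $F$, the map $d\tau$ is a homomorphism of trivial line bundles, so it vanishes everywhere or nowhere. As $F$ is connected and meets an uncontracted component, it vanishes nowhere.

(ii) Let $C$ have genus $g$ and $n$ markings. Locally on $S$, add $r$ sections through uncontracted components to make $\oC$ a stable pointed curve. Then add $r'$ more to make $C$ a stable pointed curve. Let $B$ be an \'etale chart of $\ocM_{g,n+r+r'}$ to which the resulting map from $\underline S$ lifts, with its boundary logarithmic structure. Consider the two morphisms
\[
B\longrightarrow\fM,\qquad\qquad B\longrightarrow\ocM_{g,n+r}\longrightarrow\fM ,
\]
where the arrows to $\fM$ forget the added sections without stabilizing. These arrows are strict and smooth. The remaining arrow is logarithmically smooth, since each $\ocM_{g,l+1}\to\ocM_{g,l}$ is a logarithmic curve. Let $\cC$ and $\ocC$ be the two resulting logarithmic curves over $B$. The contraction $\cC\to\ocC$ is proper and identifies their interiors, so it is a logarithmic morphism by \ref{L:interior}.

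By strictness, the classifying map of $C$ lifts to a logarithmic morphism $S\to B$. The pullback $C\to\ocC_S$ has the same underlying map as $\tau$. It factors through $\oC$ because $M_{\oC}=\tau_*M_C$, and $\oC\to\ocC_S$ is an isomorphism by Lemma~\ref{lem:rigid}. Finally, the locus where the differential of $\cC\to\ocC$ vanishes has closed image in $B$, and $S$ avoids this image by (i). After we remove it from $B$, the contraction is logarithmically \'etale by \ref{L:diff}.
\end{proof}

\subsection{The fiber product: proof of Proposition~\ref{prop:mono}}\label{sec:mono}

Let $f\colon C\to Y$ be a stable map over $S$. We claim that
\[
(\tau,f)\colon C\longrightarrow\oC\times_XY
\]
is an isomorphism. Lemma~\ref{lem:zmt}(ii) gives $C\times_XY=C\times_Y(Y\times_XY)=C$, so $(\tau,f)$ is a base change of $\tau$. By Lemma~\ref{lem:smoothing}(ii) it is therefore locally a base change of a logarithmic modification. On a component contracted by $\tau$ the degree of $\omega_C$ is zero, so by stability $f$ does not contract it. Thus $(\tau,f)$ has finite fibers, and Lemma~\ref{lem:zmt}(i) proves the claim.

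So $f$ and $\tau$ are recovered from $\bar f$ by base change along $h$. This shows that $\pi$ is fully faithful and that the condition in the proposition is necessary.

Conversely, let $\oC\to X$ be stable, and suppose that $C=\oC\times_XY$ is integral over $S$ with reduced fibers. The projection $\rho\colon C\to\oC$ is logarithmically \'etale, so $C$ is logarithmically smooth of relative dimension one and $\omega_C=\rho^*\omega_{\oC}$. By Lemma~\ref{lem:zmt}(i), $\rho$ is proper with nonempty connected fibers. Hence $C$ is a logarithmic curve.

The map $C\to Y$ is stable. Indeed, let $E$ be a component that it contracts. By \ref{L:product}, $\rho$ does not contract $E$, so $\rho(E)$ is a component contracted in $X$. Then $\omega_{\oC}$ has positive degree on $\rho(E)$, and $\omega_C$ has positive degree on $E$.

It remains to see that $\rho$ is the stabilization of $C\to X$. Work first over a point of $S$. By Lemma~\ref{lem:zmt}(i), $\rho$ is an isomorphism except over finitely many points $z$, whose preimages are connected subcurves $F$. For such an $F$ the left side of \eqref{eq:degree} is zero, and $a\ge1$ is the number of branches of $\oC$ at $z$. So $g(F)=0$ and $a+m=2$. If $a=2$, then $z$ is a node and $F$ is unmarked. If $a=1$, then $F$ has one marking. In that case $z$ is marked too, since a generator of $\omega_{\oC}$ at $z$ generates $\omega_C$ at the attaching node and so has a pole. Thus $\rho$ matches the markings of $C$ bijectively with those of $\oC$, which numbers them, and $\rho$ is the stabilization on each fiber.

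Now let $\tau\colon C\to C'$ be the stabilization over $S$. It has the same fibers as $\rho$, and $\cO_{C'}=\tau_*\cO_C$ and $M_{C'}=\tau_*M_C$. So $\rho$ factors through a logarithmic morphism $C'\to\oC$ over $X$, which is an isomorphism by Lemma~\ref{lem:rigid}. \qed

\section{Toric alterations: proof of Proposition~\ref{prop:toric}}\label{sec:toric}

We follow \cite[Sections 4 and 5]{AK}; only the affine toric case is needed. By \ref{L:chart}, $D$ is locally strict and \'etale over $S\times_AV$, where $V$ ranges over finitely many schemes $\bA_Q$ dominating $A$. Since $S_Z\to Z$ is strict, it suffices to make each $V_Z\to Z$ integral with reduced fibers. Torsion in $Q^\gp$ only splits $V$ into copies of a toric variety, which are isomorphic over $A$ by torus translations. So we may assume that each $V\to A$ is a dominant toric morphism, given by a map of lattices and cones $u\colon(N_V,\sigma_V)\to(N,\sigma)$.

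Consider the finitely many cones $u(\lambda)$, where $\lambda$ is a face of some $\sigma_V$. Cut $\sigma$ by hyperplanes defining these cones, and refine the result to a nonsingular fan $\Sigma$. Then each $u(\lambda)$ is a union of cones of $\Sigma$. As the monoids $N\cap u(\lambda)$ are finitely generated, there is an integer $\ell>0$ with
\[
\ell N\cap u(\lambda)\subset u(N_V\cap\lambda)\qquad\text{for all $V$ and $\lambda$.}
\]
Let $Z$ be the nonsingular toric variety with lattice $\ell N$ and fan $\Sigma$.

Each component of $V_Z$ is isomorphic over $Z$ to the toric variety $V'$ with lattice $u^{-1}(\ell N)$ and cones $\gamma=\lambda\cap u^{-1}(\kappa)$, for $\kappa\in\Sigma$. The image $u(\gamma)=u(\lambda)\cap\kappa$ is a convex union of faces of $\kappa$, hence a cone of $\Sigma$. By the choice of $\ell$, the lattice points of $\gamma$ map onto those of $u(\gamma)$.

Put $r=\dim V'-\dim Z$. The orbit of $\gamma$ has relative dimension $r-\dim\gamma+\dim u(\gamma)\le r$ over its image. Since $V'$ is Cohen--Macaulay and $Z$ is nonsingular, $V'\to Z$ is flat, with Cohen--Macaulay fibers of pure dimension $r$. This argument works over any ground field, and flatness of the monoid algebras over all fields implies integrality \cite[(4.1)]{Kato}.

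A generic point of a fiber lies in an orbit with $\dim\gamma=\dim u(\gamma)$. Then $\gamma\to u(\gamma)$ is bijective on lattice points, so $V'\to Z$ is strict, and hence smooth, along that orbit. The fibers are generically reduced and Cohen--Macaulay, so they are reduced. \qed

\section{Obstruction cones}

\subsection{The cone of a logarithmically \'etale morphism}

We recall the virtual class from \cite[Section 5]{GS}. Let $f\colon C\to X$ be the universal map. Let $\fE_X$ be the vector bundle stack over $\ocM(X)$ that classifies $f^*T_X$-torsors on $C$. Let $\Log(\fM)$ be Olsson's stack \cite{Olsson}: a morphism $\underline U\to\Log(\fM)$ is a logarithmic structure on $\underline U$ together with a morphism $U\to\fM$, and it is smooth exactly when $U\to\fM$ is logarithmically smooth.

Suppose that the curve of a family of stable maps is extended over a strict square-zero thickening of its base, with ideal $J$. The local extensions of $f$ form a torsor under $f^*T_X\otimes J$. Its trivializations are the extensions, over $\fM$, of the map from the base to $\ocM(X)$. This property makes $\fE_X$ an obstruction theory relative to $\Log(\fM)$, so the relative intrinsic normal cone is a closed substack of $\fE_X$ \cite[Theorem 4.5 and Section 7]{BF}. Its intersection with the zero section \cite{Kresch} is $[\ocM(X)]^\vir$.

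If $S\to\ocM(X)$ is logarithmically \'etale, then extending a map to $S$ over a strict thickening is the same as extending its composite to $\ocM(X)$. So $S$ has the same property, and we obtain a closed substack
\[
\fC^X_S:=\fC_{\underline S/\Log(\fM)}\subset\fE_X|_S .
\]
Its formation commutes with strict \'etale base change in $S$.

To describe it locally, define a \emph{frame} for $S$ to be a factorization of $S\to\fM$ into a strict closed immersion $S\subset U$ and a logarithmically smooth morphism $U\to\fM$. Frames exist locally by Lemma~\ref{lem:embed}. By the definition of the intrinsic normal cone, a frame gives a smooth cover by an ordinary normal cone:
\begin{equation}\label{eq:frame}
C_{S/U}\longrightarrow[C_{S/U}/T_{U/\fM}]=\fC^X_S\subset\fE_X|_S .
\end{equation}
Explicitly, let $I$ be the ideal of $S$ and let $U_1\subset U$ be defined by $I^2$. The local extensions of $f$ to the curve over $U_1$ form a torsor under $f^*T_X\otimes I/I^2$. A point of $C_{S/U}$ is a linear form on $I/I^2$, and \eqref{eq:frame} sends it to the induced $f^*T_X$-torsor. Along a vector in $T_{U/\fM}$ the curve is constant, so the constant extension of $f$ trivializes the corresponding torsor. This is how the map descends to the quotient.

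\subsection{Degrees: proof of Proposition~\ref{prop:degree}}\label{sec:degree}

All the assertions are local on $S$, including the equality of cycles. By Lemma~\ref{lem:embed} we may choose a frame $U$ that is logarithmically smooth over $\fM\times A$. Then $U_Z$ is a frame for $S_Z$, and $S_Z$ is the scheme-theoretic preimage of $S$ by \ref{L:product}.

Both $U$ and $U_Z$ are logarithmically smooth. The morphism $U_Z\to U$ is proper, and on the dense interiors it is a base change of the isogeny $Z^\circ\to A^\circ$. It is therefore surjective of degree $d$. In particular $p$ is proper and surjective. Moreover,
\begin{equation}\label{eq:fulton}
[C_{S_Z/U_Z}]\quad\text{pushes forward to}\quad d\,[C_{S/U}] ,
\end{equation}
as in \cite[proof of Proposition 4.2]{Fulton}. Indeed, blow up $S\times0$ in $U\times\bA^1$ and $S_Z\times0$ in $U_Z\times\bA^1$. The map between the blowups is proper of degree $d$, and one exceptional divisor is the pullback of the other. Apply the projection formula, and restrict to the open subset $C_{S/U}$ of the exceptional divisor, whose preimage is $C_{S_Z/U_Z}$.

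Since $U_Z\to U$ is logarithmically \'etale, $T_{U_Z/\fM}$ is the pullback of $T_{U/\fM}$. Local extensions of $f$ pull back to local extensions, and constant ones to constant ones, so the presentations \eqref{eq:frame} for the two frames are compatible. We obtain a square
\[
\xymatrix{
C_{S_Z/U_Z}\ar[r]\ar[d] & C_{S/U}\ar[d]\\
\fC^X_{S_Z}\ar[r] & \fC^X_S
}
\]
whose lower arrow is induced by $\fE_X|_{S_Z}\to\fE_X|_S$. It is a morphism of $T_{U/\fM}$-torsors, hence cartesian. Thus \eqref{eq:fulton} is the required equality, pulled back to a smooth cover. \qed

\subsection{Change of target: proof of Proposition~\ref{prop:compare}}\label{sec:compare}

We have $f^*T_Y=\tau^*\bar f^*T_X$ and $R\tau_*\cO_C=\cO_{\oC}$. So pullback of torsors along $\tau$ is an isomorphism $\pi^*\fE_X\to\fE_Y$.

The equality of cones is local on $S$. Choose $S\to B$ as in Lemma~\ref{lem:smoothing}(ii), and factor it as $S\subset U\to B$ by Lemma~\ref{lem:embed}. Then $U$ is a frame for both targets at once, with the curves $\cC_U$ and $\ocC_U$. Take a local extension of $\bar f$ over $U_1$ and compose it with $\cC_{U_1}\to\ocC_{U_1}$. Because $h$ is logarithmically \'etale, the result lifts uniquely to a local extension of $f$. This construction is equivariant, so the torsor for $f$ is the pullback along $\tau$ of the torsor for $\bar f$.

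The two maps \eqref{eq:frame} from $C_{S/U}$ to $\fE_Y|_S=\fE_X|_S$ therefore agree. The closed substacks $\fC^Y_S$ and $\fC^X_S$ have this map as a common smooth cover, so they are equal. \qed

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $\ocM(X)$ by strict \'etale morphisms from affine schemes $S$, each with a strict morphism to an affine toric variety $A$. Fix one, let $\oC\to X$ be its family of maps, and put $T=S\times_{\ocM(X)}\ocM(Y)$. Apply Proposition~\ref{prop:toric} to $D=\oC\times_XY$. We get a toric alteration $Z\to A$, of degree $d$ say, and a cartesian diagram
\[
\xymatrix{
T_Z\ar[r]^q\ar[d] & T\ar[r]\ar[d]^\pi & \ocM(Y)\ar[d]^\pi\\
S_Z\ar[r]^p & S\ar[r] & \ocM(X).
}
\]
By Proposition~\ref{prop:mono}, $\pi$ is fully faithful and $S_Z\to\ocM(X)$ factors through it. Hence $T_Z\to S_Z$ is an isomorphism, and we may write $p=\pi q$.

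By Proposition~\ref{prop:degree}, $p$ is proper and $q$ is surjective, so $T\to S$ is quasicompact and universally closed. Its diagonal $T=T\times_ST\to\underline T\times_{\underline S}\underline T$ is finite by \ref{L:product}. Thus $\pi$ is proper.

Both rows of the diagram are logarithmically \'etale, so $\fC^Y_{T_Z}=\fC^X_{S_Z}$ by Proposition~\ref{prop:compare}. Applying Proposition~\ref{prop:degree} to $q$ and to $p$ gives
\[
d\,\pi_*[\fC^Y_T]=\pi_*q_*[\fC^Y_{T_Z}]=p_*[\fC^X_{S_Z}]=d\,[\fC^X_S].
\]
Cancel $d$. An equality of cycles can be checked on an \'etale cover, so
\[
\pi_*\bigl[\fC^Y_{\ocM(Y)}\bigr]=\bigl[\fC^X_{\ocM(X)}\bigr]\qquad\text{on }\fE_X .
\]
The virtual classes are the unique classes whose flat pullbacks to $\fE_Y=\pi^*\fE_X$ and to $\fE_X$ are the classes of these cones. Since proper pushforward commutes with flat pullback, $\pi_*[\ocM(Y)]^\vir=[\ocM(X)]^\vir$.
\end{proof}

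\end{document}
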